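\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[normalem]{ulem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On Word Reversal and Pro-$p$ Identities\\ of $2\times2$ Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be a complete Noetherian commutative local ring whose residue
field is finite of characteristic $p$, and let $GL_2^1(\Delta)$ be the first
congruence subgroup of $GL_2(\Delta)$. Ben-Ezra and Zelmanov proved that the
groups $GL_2^1(\Delta)$ with $\mathrm{char}(\Delta)=2$ share a pro-$2$
identity. Lubotzky and Shusterman recently removed the restriction on the
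characteristic.

We give a short proof which is the same for all primes and all
characteristics. Reading words backwards produces a family of automorphisms
of the free pro-$p$ group of rank two. The Cayley--Hamilton theorem shows
that they commute after mapping to $GL_2^1(\Delta)$, and the Leibniz rule
shows that they do not commute on the free group itself.
\end{abstract}

\tableofcontents

\section{Introduction}

The group $GL_2(\mathbb{Z})$ contains a non-abelian free subgroup, so it
satisfies no group law. For pro-$p$ groups of matrices one may also use
limits of words as laws, and this changes the picture.

Following \cite{BZ}, by a \uline{pro-\mbox{$p$} ring} we mean a complete
Noetherian commutative local ring $\Delta$ whose residue field $\Delta/I$ is
finite of characteristic $p$. Such a ring is the inverse limit of the finite
local rings $\Delta/I^n$, and it gives rise to the pro-$p$ groups
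\[
GL_d^1(\Delta)=\ker\bigl(GL_d(\Delta)\to GL_d(\Delta/I)\bigr).
\]
A \uline{pro-\mbox{$p$} identity} of a pro-$p$ group $\hat H$ is a
non-trivial element of a free pro-$p$ group $\hat F$ which lies in the kernel
of all continuous homomorphisms $\hat F\to\hat H$.

\begin{problem}
Given $d$ and $p$, do the groups $GL_d^1(\Delta)$, with $\Delta$ ranging over
the pro-$p$ rings, have a pro-$p$ identity in common?
\end{problem}

Zubkov \cite{Zu} gave a positive answer for $d=2$ and $p\neq2$, and Zelmanov
announced one for $p$ large relative to $d$ (see \cite[\S1]{BZ}). Barnea and
Larsen \cite{BL} excluded continuous embeddings of a non-abelian free pro-$p$
group in $GL_d$ of a local field. For $d=p=2$, Ben-Ezra and Zelmanov
\cite[Theorem 1.2]{BZ} found an identity common to all $\Delta$ of
characteristic $2$. Lubotzky and Shusterman \cite{LS} then settled the case
$d=2$ completely. They also treated abstract homomorphisms, which we do not
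consider, and announced a forthcoming proof for all $d$.

The purpose of this paper is to give a simpler proof of the following theorem
(see \S\ref{sec:proof}).

\begin{thm}\label{thm:main}
Let $p$ be any prime, and let $\hat F$ be the free pro-$p$ group of rank two.
There is an element $1\neq w\in\hat F$ which is a pro-$p$ identity of
$GL_2^1(\Delta)$ for every pro-$p$ ring $\Delta$.
\end{thm}

The main theorem of \cite{BZ} is the case $p=\mathrm{char}(\Delta)=2$. Every
non-abelian free pro-$p$ group contains $\hat F$ as a closed subgroup, so it
follows that none of them embeds continuously in $GL_2^1(\Delta)$.

The idea is that a word in two invertible $2\times2$ matrices $x,y$, and the
same word read backwards, can be written as
\[
\alpha+\beta y\qquad\text{and}\qquad\alpha+y\beta,
\]
where $\alpha$ and $\beta$ are polynomials in $x$. When $\beta$ is
invertible, reversing the word therefore amounts to conjugating by $\beta$.
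Any two such conjugations commute, and this is the identity.

In \S\ref{sec:review} we compare this argument with the earlier ones. The
proof is contained in \S\ref{sec:proof} and uses no result of
\cite{Zu,BZ,LS}. We close with two remarks in \S\ref{sec:remarks}.

All homomorphisms below are continuous, and generation of a profinite group
is meant topologically. We write $[a,b]=ab-ba$ in a ring and
$[g,h]_{\hat F}=ghg^{-1}h^{-1}$ in $\hat F$. We fix free generators $X,Y$ of
$\hat F$.

\section{Review of the earlier approaches}\label{sec:review}

Zubkov \cite{Zu} maps $\hat F$ to a group of generic matrices. He starts from
a Lie identity of degree six and corrects it, one degree at a time, to a
group identity. The correction step requires $p\neq2$. Ben-Ezra and Zelmanov
\cite{BZ} build a finer correction process in characteristic $2$, based on
the structure of a trace ring, Hilbert's basis theorem and the Artin--Rees
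lemma.

The closest work to ours is that of Lubotzky and Shusterman \cite{LS}. In our
notation, they use the two words
\[
f=YXY^{-1}X^2Y\cdot X^{-3},\qquad g=YX^2Y^{-1}XY\cdot X^{-3}.
\]
For $2\times2$ matrices $x,y$ they compute an explicit polynomial in $x$ that
intertwines $f(x,y)$ and $g(x,y)$, and they show that it is determined by a
root of a certain cubic. One of their proofs then counts products of these
commuting intertwiners along a binary tree. The other \cite[Corollary 7]{LS}
passes to generic matrices over $\mathbb{Q}_p$, and uses the simplicity of
the root to show that two intertwiners coincide. In both, non-triviality
comes from a calculation with $3\times3$ triangular matrices.

Thus the use of conjugating matrices which commute because they are
polynomials in $x$ already appears in \cite{LS}. What we add is the role of
reversal. The words $fX^3$ and $gX^3$ are reverses of each other, and an
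intertwiner exists for \emph{every} word and its reverse. With all words
available, we can compare two different ones, and then we need only the
existence of invertible intertwiners, not their values. This removes the
explicit formula, the cubic, the tree and the generic matrices. It also lets
us choose words for which non-triviality can be read from a leading term.

Two classical ideas lie in the background. The first is that an irreducible
pair in $SL_2(\mathbb{C})$ is simultaneously conjugate to the pair of its
inverses, so that a word is conjugate to its reverse (see, e.g., J\o rgensen
\cite{Jo}). Lemma \ref{lem:reverse} is a division-free relative of this fact.
The second is the study of automorphisms of a free group through their
leading terms, viewed as derivations. This is the method of the
Andreadakis--Johnson filtration (see \cite{An}).

\section{The construction of the identity}\label{sec:proof}

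\subsection{The reversal automorphisms}

Let $\iota$ be the automorphism of $\hat F$ that inverts $X$ and $Y$. The
\uline{reverse} of $u\in\hat F$ is $u^*=\iota(u)^{-1}$. The map
$u\mapsto u^*$ is continuous, fixes $X$ and $Y$, and satisfies
$(uv)^*=v^*u^*$.

Let $e:\hat F\to\mathbb{Z}/p\mathbb{Z}$ be the homomorphism with $e(X)=0$ and
$e(Y)=1$. We call $u$ \uline{admissible} if $e(u)\neq0$. In this case $X$ and
$u$ generate the Frattini quotient $(\mathbb{Z}/p\mathbb{Z})^2$ of $\hat F$,
so the endomorphism
\[
\varphi_u:\quad X\mapsto X,\quad Y\mapsto u
\]
is surjective. A surjective endomorphism of a finitely generated profinite
group is an automorphism \cite[Proposition 2.5.2]{RZ}, so $\varphi_u$ is an
automorphism. As $e(u^*)=e(u)$, so is $\varphi_{u^*}$.

\begin{defn}
For an admissible $u$, put $\sigma_u=\varphi_{u^*}\circ\varphi_u^{-1}$. This
is the automorphism of $\hat F$ determined by
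\[
\sigma_u(X)=X,\qquad\sigma_u(u)=u^*.
\]
\end{defn}

\subsection{Proof of Theorem \ref{thm:main}}

The next two subsections establish the following propositions.

\begin{prop}\label{prop:commute}
Let $\Delta$ be a pro-$p$ ring and $\rho:\hat F\to GL_2^1(\Delta)$ a
homomorphism. Then $\rho\sigma_u\sigma_v=\rho\sigma_v\sigma_u$ for all
admissible $u,v\in\hat F$.
\end{prop}

\begin{prop}\label{prop:free}
Put $Y_0=Y$ and $Y_{i+1}=[X,Y_i]_{\hat F}$. For the admissible elements
\[
u=Y\cdot Y_3,\qquad v=Y\cdot[Y_0,Y_2]_{\hat F}
\]
we have $\sigma_u\sigma_v(Y)\neq\sigma_v\sigma_u(Y)$.
\end{prop}

Granting them, take $u,v$ as in Proposition \ref{prop:free} and set
\[
w=\sigma_v\sigma_u(Y)\cdot\bigl(\sigma_u\sigma_v(Y)\bigr)^{-1}.
\]
This element does not depend on $\Delta$. It is non-trivial by Proposition
\ref{prop:free}, and every $\rho$ kills it by Proposition \ref{prop:commute}.
This proves Theorem \ref{thm:main}.

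\subsection{Proof of Proposition \ref{prop:commute}}\label{subsec:commute}

It suffices to prove the equality modulo each $I^n$, so we may assume that
$\Delta$ is finite. Put $x=\rho(X)$ and $y=\rho(Y)$. Let
$A=\Delta[x]\subseteq M_2(\Delta)$ be the commutative ring of polynomials in
$x$. It contains $x^{-1}$, since $x$ has finite order.

\begin{lem}\label{lem:reverse}
For every $u\in\hat F$ there are $\alpha,\beta\in A$ such that
\[
\rho(u)=\alpha+\beta y,\qquad\rho(u^*)=\alpha+y\beta,\qquad
\beta\equiv e(u)\cdot1\pmod{M_2(I)}.
\]
\end{lem}

\begin{proof}
The elements $Y$ and $XY$ generate $\hat F$. A submonoid of a finite group is
a subgroup, so the finite products of these two elements are dense in
$\hat F$. As $\rho(u)$, $\rho(u^*)$ and $e(u)$ are locally constant functions
of $u$, we may assume that $u$ is such a product, with $n$ factors. Then
$e(u)=n\bmod p$. We construct $\alpha,\beta$ by induction on $n$, with
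\[
(\alpha,\beta)\equiv(1-n,\,n)\pmod{M_2(I)}.
\]
For $n=0$ take $(\alpha,\beta)=(1,0)$.

Appending a factor to $u$ multiplies $\rho(u)$ on the right by $zy$ and
$\rho(u^*)$ on the left by $yz$, where $z\in\{1,x\}$. Put $t=\mathrm{tr}(zy)$
and $s=\det(zy)$. The Cayley--Hamilton equation $(zy)^2=tzy-s$ gives
$yzy=ty-sz^{-1}$. Hence
\begin{align*}
(\alpha+\beta y)\cdot zy&=-sz^{-1}\beta+(z\alpha+t\beta)\,y,\\
yz\cdot(\alpha+y\beta)&=-sz^{-1}\beta+y\,(z\alpha+t\beta).
\end{align*}
So the pair $(-sz^{-1}\beta,\ z\alpha+t\beta)$ serves for the longer product.
Modulo $I$ we have $z\equiv1$, $s\equiv1$ and $t\equiv2$, so this pair is
congruent to $(-n,\,n+1)$, as required.
\end{proof}

Now let $u$ be admissible, and denote by $\beta_u$ the element $\beta$ given
by the lemma. It is invertible, since $\det\beta_u\equiv e(u)^2\not\equiv0$
modulo $I$. Moreover,
\[
\beta_u^{-1}x\beta_u=x,\qquad
\beta_u^{-1}\rho(u)\beta_u=\beta_u^{-1}(\alpha+\beta_uy)\beta_u
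=\alpha+y\beta_u=\rho(u^*).
\]
Since $X$ and $u$ generate $\hat F$, it follows that
$\rho\sigma_u(g)=\beta_u^{-1}\rho(g)\beta_u$ for all $g\in\hat F$. For
admissible $u$ and $v$ we therefore have
\[
\rho\sigma_u\sigma_v(g)=(\beta_v\beta_u)^{-1}\,\rho(g)\,(\beta_v\beta_u).
\]
The right side is symmetric in $u$ and $v$, because $A$ is commutative. \qed

\subsection{Proof of Proposition \ref{prop:free}}

Let $\Pi$ be the ring of formal power series over $\mathbb{Z}_p$ in two
non-commuting variables $\xi,\eta$. Let $Q_n$ be the ideal of series with no
terms of degree less than $n$. We use the standard identification of the
completed group algebra $\mathbb{Z}_p[[\hat F]]$ with $\Pi$, under which
$X=1+\xi$ and $Y=1+\eta$ \cite[Chapter I, \S1.5]{Se}. Thus $\sigma_u$ and
$\sigma_v$ extend to automorphisms of $\Pi$ fixing $\xi$, and reversal extends
to an anti-automorphism fixing $\xi$ and $\eta$. These maps preserve the
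augmentation ideal $Q_1$, and hence its powers $Q_n$.

Let $\partial$ be the derivation $f\mapsto[\xi,f]$ of $\Pi$, and put
\[
\eta_i=\partial^i(\eta),\qquad a=\eta_3,\qquad b=[\eta_0,\eta_2].
\]
Both $a$ and $b$ are homogeneous of degree $4$. The formula
$[g,h]_{\hat F}=1+[g-1,h-1]\,g^{-1}h^{-1}$ gives $Y_i\equiv1+\eta_i$ modulo
$Q_{i+2}$, and then
\[
u\equiv1+\eta+a,\qquad v\equiv1+\eta+b\pmod{Q_5}.
\]
Each of $a,b$ is formed from $\xi,\eta$ with three brackets, and
$[f_1,f_2]^*=-[f_1^*,f_2^*]$. Hence $a^*=-a$ and $b^*=-b$.

The equation $\sigma_u(u)=u^*$ now yields
\[
\sigma_u(\eta)+\sigma_u(a)\equiv\eta-a\pmod{Q_5}.
\]
In particular $\sigma_u(\eta)\equiv\eta$ modulo $Q_4$. It follows that
$\sigma_u(a)\equiv a$, and so $\sigma_u(\eta)\equiv\eta-2a$, modulo $Q_5$.
Let $D_a$ be the continuous derivation of $\Pi$ with $D_a(\xi)=0$ and
$D_a(\eta)=a$. It raises degrees by $3$. Substituting $\sigma_u(\eta)$ for
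$\eta$ in each monomial, we get
\[
(\sigma_u-1)(f)\equiv-2D_a(f)\pmod{Q_{n+4}}\qquad\text{for }f\in Q_n.
\]
The same holds with $v,b$ in place of $u,a$. Therefore
\begin{align}
\sigma_v\sigma_u(Y)-\sigma_u\sigma_v(Y)
&=(\sigma_v-1)(\sigma_u-1)(\eta)-(\sigma_u-1)(\sigma_v-1)(\eta)\nonumber\\
&\equiv4\bigl(D_b(a)-D_a(b)\bigr)\pmod{Q_8}.\label{eq:bracket}
\end{align}

The derivations $D_a$ and $D_b$ kill $\xi$, so they commute with $\partial$.
Thus $D_b(a)=\partial^3(b)$ and $D_a(\eta_i)=\eta_{i+3}$, and the Leibniz
rule gives
\begin{align*}
D_b(a)&=[\eta_3,\eta_2]+3[\eta_2,\eta_3]+3[\eta_1,\eta_4]+[\eta_0,\eta_5],\\
D_a(b)&=[\eta_3,\eta_2]+[\eta_0,\eta_5].
\end{align*}
So the term of degree $7$ in (\ref{eq:bracket}) is
\begin{equation}\label{eq:leading}
12\bigl([\eta_2,\eta_3]+[\eta_1,\eta_4]\bigr).
\end{equation}
A monomial occurring in $\eta_i\eta_j$ begins with at most $i$ letters $\xi$.
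Hence the monomial $\xi^4\eta\xi\eta$ arises in (\ref{eq:leading}) only from
$-12\eta_4\eta_1$. Its coefficient is $-12$, which is non-zero in
$\mathbb{Z}_p$. \qed

\section{Some remarks regarding the identity}\label{sec:remarks}

\begin{rem}
The prime $2$ needs no separate treatment. The coefficient $12$ in
(\ref{eq:leading}) lies in $\mathbb{Z}_p$, whatever the characteristic of
$\Delta$, and we never divide by it. The expression (\ref{eq:leading}) is the
leading term of $w-1$, and it equals $12[\xi,[\eta_1,\eta_3]]$. Here
$[\eta_1,\eta_3]$ is a Lie identity of degree six of $2\times2$ matrices, of
the kind from which Zubkov's construction starts. The automorphisms
$\sigma_u$ and $\sigma_v$ supply all the higher terms of $w$ at once, so no
correction process is needed.
\end{rem}

\begin{rem}
Like the identity of \cite[Corollary 7]{LS}, the element $w$ is killed by
every continuous homomorphism $\rho:\hat F\to GL_2(R)$, where $R$ is any
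inverse limit of finite commutative rings of $p$-power order. Indeed, a
finite commutative ring is a product of local rings, so we may assume that
$R$ is finite and local. The image of $\rho$ over the residue field is a
$p$-group, so after conjugating $\rho$ we may assume that this image is upper
unitriangular. The induction in Lemma \ref{lem:reverse} then shows that, over
the residue field, $\beta$ is upper triangular with both diagonal entries
equal to $e(u)$. Hence $\beta$ is invertible for admissible $u$, and the rest
of \S\ref{subsec:commute} applies unchanged.
\end{rem}

\end{document}
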